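\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{question}{Question 0.1}
\newtheorem*{maintheorem}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem*{remarkA}{Remark 1.6}
\newtheorem*{exampleA}{Example 2.1}
\newtheorem*{remarkB}{Remark 2.2}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}

\begin{document}

\title{Socle degrees and resolutions over a hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, Secondary: 13A35}

\begin{abstract}
We give a short proof of the theorem of Kustin and Ulrich which computes
the tail of the resolution of $R/J$, over a hypersurface ring $R$ in three
variables, from the socle degrees of $R/J$. The second syzygy of $R/J$ is
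presented over the polynomial ring by a square matrix, and two dimension
counts identify the twists of its source and its target.
\end{abstract}

\maketitle

Let $P=k[x,y,z]$ be a standard graded polynomial ring over a field $k$,
with irrelevant ideal $\m$. Let $R=P/(f)$ be a graded hypersurface ring, and
let $J$ be a homogeneous ideal of $R$ with $R/J$ of finite length. The
\emph{socle} of a graded module $M$ is $\soc M=0:_M\m$, and the
\emph{socle degrees} of $M$ are the degrees in a homogeneous basis of this
vector space. The socle degrees of $R/J$ determine the last module in its
minimal $P$-resolution. The minimal $R$-resolution usually has no last
module, so one asks:

\begin{question}
When do the socle degrees of $R/J$ determine the tail of its minimal
$R$-resolution?
\end{question}

Kustin and Ulrich \cite[Theorem 1.1]{KU} give an answer for ideals $J$ that
come from a grade three Gorenstein ideal of $P$, and they use it to compare
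$R/J$ with its Frobenius powers $R/J^{[q]}$. In their first example $k$ has
characteristic $5$, $f=x^3+y^3+z^3$, and $J=(x^5,y^5,z^5)R$. The socle
degrees $\sigma$ are $6,7,7,7$. The second module in the resolution is
$R(-9)\oplus R(-8)^3$, generated in the degrees $15-\sigma$, and the third
is $R(-9)\oplus R(-10)^3$, generated in the degrees $\sigma+3$.

Later work computes the resolutions of Frobenius powers of the maximal ideal
by linkage, for diagonal hypersurfaces in \cite{KRV} and for very general
hypersurfaces of even degree in \cite{MRR}. Li \cite{Li} compares the length
of the socle of $R/J^{[q]}$ with its second Betti number for large $q$. The
only proof of \cite[Theorem 1.1]{KU} known to us is the original one, which
runs as follows. Let $Z$ be the second syzygy of $R/J$. One maps $Z$ onto a
shift of the canonical module $\omega_{R/J}$ and computes the kernel. One
then splits off the free summands of $Z$, applies Eisenbud's periodicity
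theorem to the remaining maximal Cohen--Macaulay module, dualizes the
periodic resolution, and maps $\operatorname{Hom}_R(Z,R)$ onto a shift of
$\omega_{R/J}$. Finally, free summands are excluded by comparing the
generators of $Z$ with those of its dual.

In the present paper we resolve $Z$ over $P$ instead. The resolution is a
single square matrix, and the socle of $R/J$ embeds in $\Tor_1^P(Z,k)$, so
the twists of its source are found by counting dimensions. Minimality of the
resulting $R$-resolution is then visible in the degrees of the entries of one
more matrix. We need no splitting of $Z$, no duality over $R$, and no
structure theorem for maximal Cohen--Macaulay modules. Two ingredients are
borrowed, and both are proved below: the map $h$ of (1.2) is the inverse
form of the one in \cite[(1.3)]{KU}, although we do not need its kernel, and
the passage from a square matrix to a periodic resolution is Eisenbud's
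construction of a matrix factorization \cite{E}.

Section 1 contains the theorem and its proof. Section 2 consists of an
example and a comment on the hypotheses.

\medskip

We write $\mu(M)$ for the minimal number of generators of a graded module
$M$, $M^\vee$ for its graded $k$-dual, and $\overline{\phantom{X}}$ for
reduction modulo $f$. The degree of $f$ is $|f|$, and the $a$-invariant of
$R$ is $a=|f|-3$. If $I$ is a homogeneous grade three Gorenstein ideal of
$P$, then the minimal $P$-resolution of $P/I$ ends in a module $P(-b)$; as in
\cite{KU}, we call $b$ the \emph{back twist}.

Put $H_i(M)=\Tor_i^P(M,k)$. If $\G_\bullet$ is the minimal $P$-resolution of
$M$, then $H_i(M)=\G_i\otimes_Pk$. Resolving $k$ by the Koszul complex gives
\begin{equation}
H_3(M)\cong(\soc M)(-3)\quad\text{and}\quad H_i(M)=0\ \text{ for } i>3.
\tag{0.2}
\end{equation}
If $M$ has finite length, then the $k$-dual of the exact sequence
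$0\to\soc M\to M\to M(1)^3$, whose last map is given by the variables,
shows that
\begin{equation}
M^\vee/\m M^\vee\cong(\soc M)^\vee. \tag{0.3}
\end{equation}

\section*{Section 1. The main result.}

The field $k$ may have any characteristic. Remark 1.6 treats a weaker form
of hypothesis (c).

\begin{maintheorem}[Kustin--Ulrich]
Let $P=k[x,y,z]$ be standard graded, let $f\in P$ be a non-zero form, and put
$R=P/(f)$ and $a=|f|-3$. Let $I\subset P$ be a homogeneous grade three
Gorenstein ideal with back twist $b$, and put $J=IR$. Write
$\sigma_1,\dots,\sigma_s$ for the socle degrees of $R/J$ and
\[
\cdots\longrightarrow\F_3\xrightarrow{\,d_3\,}\F_2\xrightarrow{\,d_2\,}\F_1
\xrightarrow{\,d_1\,}R
\]
for its minimal homogeneous $R$-resolution. Suppose that
\begin{enumerate}
\item[(a)] $\mu(I)=\mu(J)$,
\item[(b)] $\rank\F_2=s$, and
\item[(c)] $\sigma_i+\sigma_j\ne b+2a$ for all $i$ and $j$.
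\end{enumerate}
Then
\begin{enumerate}
\item[(A)] $\F_2\cong\bigoplus_{i=1}^sR(-(b+a-\sigma_i))$,
\item[(B)] $\F_3\cong\bigoplus_{i=1}^sR(-(\sigma_i+3))$, and
\item[(C)] $\F_{i+2}\cong\F_i(-|f|)$ for every $i\ge2$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Let $Z=\ker d_1$. The truncation $\F_{\ge2}$ is the minimal $R$-resolution of
$Z$, and $\mu(Z)=s$ by (b).

\smallskip
\emph{We first find the degrees of the generators of $Z$.}
Let $g_1,\dots,g_n$ be minimal homogeneous generators of $I$. By (a) we may
take $d_1=[\bar g_1\ \cdots\ \bar g_n]$. Define
\begin{equation}
h\colon Z\longrightarrow\frac{I:f}{I}(-|f|),\qquad
h(\bar r_1,\dots,\bar r_n)=\text{the class of }\frac1f\sum_ir_ig_i.
\tag{1.2}
\end{equation}
Changing the $r_i$ by multiples of $f$ changes $\frac1f\sum r_ig_i$ by an
element of $I$, so $h$ is well defined. It is onto, because $u\in I:f$ means
that $uf=\sum r_ig_i$ for some $r_i\in P$.

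By (0.2), the socle of $P/I$ is one-dimensional and lies in degree $b-3$. By
(0.3), the module $(P/I)^\vee$ is cyclic, generated in degree $3-b$. It has
the same length as $P/I$, so $P/I\cong(P/I)^\vee(3-b)$. The functionals on
$P/I$ which are killed by $f$ are the functionals on $P/(I,f)=R/J$. Hence
the target of $h$ is $(R/J)^\vee(-b-a)$. By (0.3), this module has $s$
minimal generators, of degrees $b+a-\sigma_i$. As $\mu(Z)=s$, the surjection
$h\otimes_Pk$ is an isomorphism. This proves (A).

\smallskip
\emph{Next we resolve $Z$ over $P$.}
Free $R$-modules have $H_i=0$ for $i\ge2$. The long exact sequences of
$\Tor$ for $0\to J\to R\to R/J\to0$ and $0\to Z\to\F_1\to J\to0$, together
with (0.2), therefore give
\begin{equation}
\begin{gathered}
0=H_4(R/J)\cong H_3(J)\cong H_2(Z),\\
(\soc R/J)(-3)\cong H_3(R/J)\cong H_2(J)\hookrightarrow H_1(Z).
\end{gathered}\tag{1.3}
\end{equation}
By the first line, the minimal $P$-resolution of $Z$ has the form
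\[
0\longrightarrow\G_1\xrightarrow{\,\Phi\,}\G_0\longrightarrow Z
\longrightarrow0.
\]
Since $fZ=0$, we have $\rank\G_1=\rank\G_0=s$. So the injection in the second
line of (1.3) is between vector spaces of dimension $s$, and it is an
isomorphism. Thus
\begin{equation}
\G_0\cong\bigoplus_{j=1}^sP(-(b+a-\sigma_j))\quad\text{and}\quad
\G_1\cong\bigoplus_{i=1}^sP(-(\sigma_i+3)). \tag{1.4}
\end{equation}

\smallskip
\emph{Finally we reduce modulo $f$.}
As $f\G_0\subseteq\im\Phi$, there is a homogeneous map
$\Psi\colon\G_0(-|f|)\to\G_1$ with $\Phi\Psi=f\cdot\mathrm{id}$. As $\Phi$ is
injective, also $\Psi\Phi=f\cdot\mathrm{id}$. The complex
\begin{equation}
\cdots\xrightarrow{\,\bar\Psi\,}\bar\G_1(-|f|)\xrightarrow{\,\bar\Phi\,}
\bar\G_0(-|f|)\xrightarrow{\,\bar\Psi\,}\bar\G_1\xrightarrow{\,\bar\Phi\,}
\bar\G_0\longrightarrow Z\longrightarrow0 \tag{1.5}
\end{equation}
is exact: if $\Phi u=fv$, then applying $\Psi$ and cancelling $f$ gives
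$u=\Psi v$, and the same holds with $\Phi$ and $\Psi$ interchanged. The
entries of $\Phi$ lie in $\m$. By (1.4), the $(i,j)$ entry of $\Psi$ is
homogeneous of degree
\[
(b+a-\sigma_j+|f|)-(\sigma_i+3)=b+2a-\sigma_i-\sigma_j.
\]
This number is not zero by (c), so the entries of $\Psi$ lie in $\m$ as well.
Hence (1.5) is the minimal $R$-resolution of $Z$, and (B) and (C) follow.
\end{proof}

\begin{remarkA}
It is observed in \cite[Remark 1.14]{KU} that (c) may be replaced by
\begin{enumerate}
\item[(c$'$)] the $R$-module $Z$ has no non-zero free summand.
\end{enumerate}
The proof above gives this version too, since (c) was used only to show that
the entries of $\Psi$ lie in $\m$. Suppose that some row of $\Psi$ contains a
non-zero constant. That row maps $\bar\G_0$ onto a shift of $R$, and it
vanishes on $\im\bar\Phi$ because $\bar\Psi\bar\Phi=0$. So $Z$ maps onto a
shift of $R$, and (c$'$) fails.
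\end{remarkA}

\section*{Section 2. An example and a further comment.}

Hypotheses (a) and (b) alone give the $P$-resolution (1.4) and the
$R$-resolution (1.5). They do not make (1.5) minimal.

\begin{exampleA}
Let $\operatorname{char}k\ne2$, $f=x+y+z$, and $I=(x^2,y^2,z^2)$, so that
$a=-2$ and $b=6$. Then $R\cong k[x,y]$ and $J=(x,y)^2$. The socle degrees are
$1,1$, and $Z\cong R(-3)^2$. Thus (a) and (b) hold, but
$\sigma_i+\sigma_j=2=b+2a$. As (1.4) predicts, $Z$ is presented over $P$ by a
map $P(-4)^2\to P(-3)^2$. This map is $f\cdot\mathrm{id}$, so $\Psi$ is the
identity. Here $\F_3=0$, and both (B) and (C) fail.
\end{exampleA}

\begin{remarkB}
The Gorenstein ideal $I$ is needed only to find the generator degrees of $Z$.
The rest of the argument works for any module of finite length and any number
of variables. Let $P$ have $n\ge2$ variables of degree one, and let $R=P/(f)$
with $f$ a non-zero form of positive degree. Let $M$ be a graded $R$-module of
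finite length, with socle degrees $\sigma_1,\dots,\sigma_s$ and minimal
$R$-resolution $(\F_\bullet,d_\bullet)$, and put $Z=\im d_{n-1}$. Shifting
$n-1$ times as in (1.3) gives $H_2(Z)=0$ and
$(\soc M)(-n)\hookrightarrow H_1(Z)$. So $Z$ has a square minimal
presentation over $P$, and $\rank\F_{n-1}\ge s$. If equality holds and $Z$
has no non-zero free summand, then (1.5) is minimal by the argument of
Remark 1.6, and
\[
\F_n\cong\bigoplus_{i=1}^sR(-(\sigma_i+n)),\qquad
\F_{i+2}\cong\F_i(-|f|)\ \text{ for every } i\ge n-1.
\]
\end{remarkB}

\end{document}
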